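\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\Perm}{\textsc{Perm}}
\newcommand{\Reach}{\textsc{Reach}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\LL}{\mathcal{L}}

\title{Modal logic is the bisimulation-invariant fragment of $\AC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that a class of finite pointed Kripke models is modally definable if and only if it is closed under bisimulation and is recognized by polynomial-size circuits of constant depth. No uniformity is assumed. The result also holds with converse modalities, with the universal modality, and with both. This extends the finite characterization theorems of Rosen and Otto, and the finite Bisimulation Safety Theorem, from first-order logic to non-uniform $\AC$. For the basic language we prove more: an invariant class is either modal or, for every $k$, at least as hard as directed reachability in $k$ steps. Consequently, every bisimulation-invariant class in logarithmic space is modal, unless Savitch's bound can be improved to $\mathbf{NL}\subseteq\mathbf{DSPACE}(o(\log^2 n))$.
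\end{abstract}

\section{Introduction}

Van Benthem's theorem \cite{vB76} describes modal logic as the part of first-order logic that respects bisimulation. Unlike most preservation theorems, it stays true over finite structures. This was proved by Rosen \cite{Rosen97}, and extended by Otto \cite{Otto04} to converse and universal modalities; see \cite{Otto26} for a recent account. Van Benthem, ten Cate and Yang \cite{BCY26} have added the Bisimulation Safety Theorem to this list. They ask for a general account of when such results transfer to the finite, and they point out that the prominent positive cases come with effective bounds.

Over finite structures, first-order logic is a small part of the circuit class $\AC$. This class is uncountable, and it contains every property that can be defined with the help of a linear order and arbitrary numerical predicates \cite{Imm99}. Higher up, bisimulation-invariant polynomial time is much stronger than modal logic \cite{Otto99}. So how much computational power is needed to recognize \emph{any} non-modal invariant property? We show that the answer is governed by the cost of following a path of bounded length.

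\begin{enumerate}
\item For the basic modal language, with or without converse and universal modalities, every invariant class in $\AC$ is definable by a single formula. More generally, two invariant classes that are separated in $\AC$ are separated by a formula. Its modal depth is bounded in terms of the depth and the size exponent of the circuits (Theorem~\ref{thm:main}).
\item The operations in $\AC$ that are safe for bisimulation are exactly the modal programs (Theorem~\ref{thm:safety}).
\item For the basic language, every invariant class that is not determined at depth $2k-1$ encodes directed reachability in $k$ steps, with linear overhead (Theorem~\ref{thm:gap}). So all invariant classes recognized by polynomial-size formulas of almost logarithmic depth, or by polynomial-size monotone switching networks, are modal. The same holds for logarithmic space if Savitch's bound is optimal.
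\item These results have limits. The theorem for $\AC$ fails for counting bisimulation, and the theorem for logarithmic space fails with converse or universal modalities.
\end{enumerate}

The proofs of Rosen and Otto rest on the locality of first-order logic. Queries in $\AC$ are local only with a polylogarithmic radius, and this is best possible \cite{AMSS12}, so locality alone does not give a modal formula. Our main construction takes two models that agree up to a given modal depth and produces one model that is \emph{fully} bisimilar to the first or to the second, depending on the answer to a hard computational question.

The closest earlier work is Rossman's \cite{Rossman17}, which derives homomorphism preservation theorems from circuit lower bounds. We take from it the idea of fixing a counterexample and letting only the size of a blow-up grow. Lutz and Sabellek \cite{LS22} found a gap between $\AC$ and $\mathbf{NL}$ for queries mediated by $\mathcal{EL}$ ontologies. Theorem~\ref{thm:gap} is a gap of that kind for arbitrary invariant classes. All the lower bounds that we use are quoted from the literature.

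\section{The setting}

\subsection{Modal languages and bisimulations}

We use standard modal terminology \cite{BdRV}. A signature consists of finitely many propositional variables and finitely many actions. All models are finite, and a \emph{pointed} model has a distinguished state, its root.

Throughout, $\LL$ is one of four languages: the basic multi-modal language, or its extension with converse modalities, with the universal modality $U$, or with both. The \emph{directions} of $\LL$ are the actions $a$ and, if $\LL$ has converse modalities, their converses $a^-$. We write $x\to_\lambda y$ for an edge in direction $\lambda$. For states $x,y$, possibly in different models, define:
\begin{itemize}
\item $x\sim_0y$ if $x$ and $y$ satisfy the same propositional variables;
\item $x\sim_{j+1}y$ if $x\sim_0y$ and, in each direction, every successor of either state is $\sim_j$-related to a successor of the other.
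\end{itemize}
These are equivalence relations of finite index, and $\sim_{j+1}$ refines $\sim_j$.

Two pointed models are \emph{$\LL$-bisimilar} if their roots are related by a bisimulation for the directions of $\LL$. If $\LL$ contains $U$, we require that this bisimulation involve every state of both models. They are \emph{$d$-equivalent} if their roots are $\sim_d$-related and, if $\LL$ contains $U$, every state of either model is $\sim_d$-related to a state of the other. There are finitely many $d$-equivalence classes, and each is defined by an $\LL$-formula of modal depth at most $d$. Here $U$ is not counted in the depth, and it need not be nested.

\subsection{Circuits and projections}

A pointed model with states $[n]=\{1,\dots,n\}$ and root $1$ is encoded by one bit for each atomic fact. Circuits have negations, and conjunctions and disjunctions of unbounded fan-in. An isomorphism-closed class is in $\AC$ if the encodings of its members are recognized by a family of circuits of constant depth and polynomial size. First-order definable classes are in $\AC$, and hence so are the $\LL$-definable ones.

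Our reductions are of a very simple kind. Given a problem with a size parameter $n$, a \emph{linear projection} assigns to each instance a pointed model with $O(n)$ states. The set of states and the root depend only on $n$, and each bit of the encoding is either a constant or a fixed bit of the instance. Composing a circuit with such a map increases neither its size nor its depth.

\subsection{Two path problems}

An instance of $\Reach_k$ consists of $k$ Boolean $n\times n$ matrices $E_1,\dots,E_k$. The question is whether there are $v_0,\dots,v_k\in[n]$ with $v_0=v_k=1$ and $E_j(v_{j-1},v_j)=1$ for all $j$. Whether a digraph has a path of length at most $k$ between two given vertices is a special case: add loops, take $k$ copies of the adjacency matrix, and rename the endpoints.

The problem $\Perm_k$ is the restriction of $\Reach_k$ to permutation matrices. Thus we are given permutations $f_1,\dots,f_k$ of $[n]$, and we ask whether $f_k\circ\dots\circ f_1(1)=1$. A circuit for $\Perm_k$ may behave arbitrarily on other inputs.

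\begin{thm}[\cite{BIP98,Rossman24}]\label{thm:perm}
For all $c,D\ge2$ there is a $k$ such that $\Perm_k$ has no circuits of depth $D$ and size $O(n^c)$. One can take $k=c^{O(D)}$.
\end{thm}

The first statement follows from \cite{BIP98}. The bound on $k$ follows from the lower bound $n^{\Omega(Dk^{1/2D})}$ of \cite{Rossman24} for formulas of depth $D+1$, by unfolding a circuit into a formula.

\begin{thm}[\cite{Rossman18}]\label{thm:formulas}
Let $k(n)\le\log\log n$. Unbounded fan-in formulas of depth at most $\log n/(\log\log n)^6$ that decide connectivity at distance at most $k(n)$ in $n$-vertex digraphs have size $n^{\Omega(\log k(n))}$.
\end{thm}

A \emph{monotone switching network} is an undirected graph with two terminals whose edges are labelled by input bits. It accepts if the terminals are connected by edges whose bits are $1$.

\begin{thm}[\cite{Potechin17}]\label{thm:potechin}
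Monotone switching networks for directed reachability on $n$ vertices have size $n^{\Omega(\log n)}$.
\end{thm}

\section{The constant-depth setting}

\subsection{Bisimulation invariance}

Our main result is the following.

\begin{thm}\label{thm:main}
For all $c,D\ge2$ there is a number $d=c^{O(D)}$ such that the following holds for every signature and each of the four languages $\LL$. Let $K_0$ and $K_1$ be classes of finite pointed models that are closed under $\LL$-bisimilarity. If some family of circuits of depth $D$ and size $O(n^c)$ accepts all members of $K_1$ and rejects all members of $K_0$, then some $\LL$-formula of modal depth at most $d$ is true throughout $K_1$ and false throughout $K_0$.
\end{thm}

Taking $K_0$ to be the complement of $K_1$ gives the characterization theorem.

\begin{cor}\label{cor:main}
For every class $K$ of finite pointed models, the following are equivalent:
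\begin{enumerate}
\item $K$ is closed under $\LL$-bisimilarity and belongs to $\AC$,
\item $K$ is definable by an $\LL$-formula.
\end{enumerate}
\end{cor}

The theorem rests on the next proposition, which involves no circuits.

\begin{prop}\label{prop:steer}
Let $k\ge2$, and let $M_0$ and $M_1$ be finite pointed models that are $(2k+2)$-equivalent. There is a linear projection $\vec f\mapsto P_{\vec f}$ on the instances of $\Perm_k$ such that $P_{\vec f}$ is $\LL$-bisimilar to $M_\beta$, where $\beta\in\{0,1\}$ is the answer to $\vec f$.
\end{prop}

Here is the idea. Starting from the root, we simulate both models for $k$ steps while evaluating the permutations, and then continue in the model selected by the answer. For the basic language this is enough. But a projection does not know which intermediate values are the correct ones, so the model also contains computations that start at a wrong value and reach the wrong answer. Converse and universal modalities can see the states of these computations. When the answer is $0$, \emph{every} state must be bisimilar to a state of $M_0$, including those that have just concluded that the answer is $1$.

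We therefore let each state carry four states of the original models, one for each combination of the true answer and the answer that its own computation will reach. At the end of a computation, two of the four are discarded and the computation is restarted from the correct initial value.

\begin{proof}[Proof of Proposition~\ref{prop:steer}]
Let $w_0,w_1$ be the roots, and put $\ell=k+1$. We may assume that every state of either model is $\sim_{2\ell}$-related to a state of the other. If $\LL$ contains $U$, this is part of the hypothesis. Otherwise, replace each $M_b$ by the disjoint union of the two models with root $w_b$, which is $\LL$-bisimilar to $M_b$. For each state $x$ of either model, fix a state $x^*$ of the other model with $x\sim_{2\ell}x^*$.

\medskip\noindent\emph{Matrices.}
For $0\le i\le\ell$, a \emph{matrix of level $i$} is an array
\[
X=\begin{pmatrix}x_0^0&x_0^1\\[2pt] x_1^0&x_1^1\end{pmatrix},
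\qquad x_b^o\in M_b,
\]
such that
\begin{enumerate}
\item[(I)] all four entries are $\sim_{\ell-i}$-related, and
\item[(II)] the two entries of each column are $\sim_{2\ell-i}$-related.
\end{enumerate}
For $y_0\in M_0$ and $y_1\in M_1$ with $y_0\sim_\ell y_1$, put
\[
\init(y_0,y_1)=\begin{pmatrix}y_0&y_1^*\\[2pt] y_0^*&y_1\end{pmatrix}.
\]
This is a matrix of level $0$ with diagonal $(y_0,y_1)$. By (II), the operation $\init$ can be applied to either column of a matrix of level $\ell$.

For a matrix $X$ of level $i<\ell$ and a matrix $Y$ of level $i+1$, write $X\to_\lambda Y$ if $x_b^o\to_\lambda y_b^o$ for all $b,o$.

\medskip\noindent\emph{Claim 1:} If $X$ has level $i<\ell$ and $x_b^o\to_\lambda y$, then there is a matrix $Y$ of level $i+1$ with $X\to_\lambda Y$ and $y_b^o=y$.

\medskip\noindent
Put $y_b^o=y$. By (I), the other entry of row $b$ has a $\lambda$-successor $y_b^{1-o}\sim_{\ell-i-1}y$. By (II), for each $e\in\{0,1\}$, the entry $x_{1-b}^e$ has a $\lambda$-successor $y_{1-b}^e\sim_{2\ell-i-1}y_b^e$. The resulting array satisfies (II) at level $i+1$, and it satisfies (I) by transitivity.

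\medskip\noindent\emph{The model.}
For $0\le i\le k$ and $s\in[n]$, let
\[
\out(i,s)=\begin{cases}1&\text{if }f_k\circ\dots\circ f_{i+1}(s)=1,\\ 0&\text{otherwise,}\end{cases}
\]
where the composition is the identity for $i=k$. Thus $\out(k,s)$ does not depend on the instance, and
\begin{equation}\label{eq:out}
\out(0,1)=\beta,\qquad \out(i,s)=\out(i+1,f_{i+1}(s))\quad\text{for }i<k.
\end{equation}

The states of $P_{\vec f}$ are the triples $(i,s,X)$, where $0\le i\le k$, $s\in[n]$, and $X$ is a matrix of level $i$. Such a state receives the valuation shared by the four entries of $X$. The root is $(0,1,\init(w_0,w_1))$. For each state $(i,s,X)$ and each matrix $Y$ of level $i+1$ with $X\to_\lambda Y$, we draw a \emph{$\lambda$-arc} from $(i,s,X)$ to
\[
\begin{array}{ll}
(i+1,\ f_{i+1}(s),\ Y)&\text{if }i<k,\\[3pt]
(0,\ 1,\ \init(y_0^o,y_1^o)),\text{ where }o=\out(k,s),\quad&\text{if }i=k.
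\end{array}
\]
There is an $a$-edge from $u$ to $v$ in $P_{\vec f}$ if there is an $a$-arc from $u$ to $v$ or an $a^-$-arc from $v$ to $u$.

The number of states is at most $\ell\,|M_0|^2|M_1|^2\,n$. Every arc raises the level by one modulo $\ell$. Since $\ell\ge3$, the levels of $u$ and $v$ leave room for at most one of the two reasons for an $a$-edge. The presence of an arc is either independent of the instance or given by a single condition $f_{i+1}(s)=s'$. Hence $\vec f\mapsto P_{\vec f}$ is a linear projection.

\medskip\noindent\emph{Claim 2:} The map
\[
h(i,s,X)=x_\beta^{\out(i,s)}
\]
is a surjective bounded morphism from $P_{\vec f}$ to $M_\beta$, for all directions of $\LL$, and it sends the root to $w_\beta$.

\medskip\noindent
The map preserves the valuation by definition. Since $\out(0,1)=\beta$, it selects a diagonal entry at every state of the form $(0,1,X)$. In particular,
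\begin{equation}\label{eq:diag}
h(0,1,\init(y_0,y_1))=y_\beta .
\end{equation}
So the root is sent to $w_\beta$. Applying \eqref{eq:diag} to the pair formed by a state $x$ of $M_\beta$ and $x^*$ shows that $h$ is surjective.

Now consider the arc that leaves $(i,s,X)$ on account of $X\to_\lambda Y$, and let $o=\out(i,s)$. Its source is mapped to $x_\beta^o$. Its target is mapped to $y_\beta^o$, by \eqref{eq:out} if $i<k$ and by \eqref{eq:diag} if $i=k$. Thus every $\lambda$-arc is mapped to a $\lambda$-edge. It follows that $h$ preserves all edges, which is the forth condition in every direction.

For the back condition, suppose that $h(i,s,X)\to_\lambda y$. Claim~1 gives a matrix $Y$ with $X\to_\lambda Y$ and $y_\beta^o=y$. The corresponding arc leads to a $\lambda$-successor of $(i,s,X)$, and we have just seen that this successor is mapped to $y$.

\medskip
By Claim~2, the graph of $h$ witnesses that $P_{\vec f}$ and $M_\beta$ are $\LL$-bisimilar.
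\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $k\ge2$ by Theorem~\ref{thm:perm}, and let $d=2k+2$. Suppose that some $M_0\in K_0$ and $M_1\in K_1$ are $d$-equivalent. By Proposition~\ref{prop:steer}, the model $P_{\vec f}$ belongs to $K_\beta$, where $\beta$ is the answer to $\vec f$. The models $M_0,M_1$ are fixed while $n$ grows. So composing the given circuits with the projection gives circuits of depth $D$ and size $O(n^c)$ for $\Perm_k$, a contradiction.

Hence no $d$-equivalence class meets both $K_0$ and $K_1$. The required formula is the disjunction of the formulas defining those classes that meet $K_1$.
\end{proof}

\begin{rem}
The form of the bound is optimal. Splitting a path of length $c^D$ into $c$ pieces, $D$ times over, gives circuits of depth $O(D)$ and size $n^{O(c)}$ for the formula $\Diamond^{c^D}p$, which has no equivalent of smaller modal depth.
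\end{rem}

\subsection{Bisimulation safety}

An \emph{operation} $S$ assigns to each finite model a binary relation on its states, in a way that respects isomorphisms. It is in $\AC$ if the $n^2$ bits of this relation are computed by circuits of constant depth and polynomial size. It is \emph{safe for bisimulation} if every ordinary bisimulation between finite models is also a bisimulation for the relations given by $S$. \emph{Modal programs} are built from actions and tests $p?$ by composition, union, and the test ${\sim}\pi$ that succeeds at the states without a $\pi$-successor.

\begin{thm}[{\cite[Section 3.1]{BCY26}}, extending \cite{vB98}]\label{thm:bcy}
A first-order definable operation on finite models is safe for bisimulation if and only if it is defined by a modal program.
\end{thm}

\begin{thm}\label{thm:safety}
An operation in $\AC$ is safe for bisimulation if and only if it is defined by a modal program.
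\end{thm}

\begin{proof}
Let $S$ be safe and in $\AC$. As in \cite{vB98}, add a fresh propositional variable $p$, and let $K$ be the class of pointed models whose root has an $S$-successor satisfying $p$. This class is in $\AC$, and it is closed under bisimilarity because $S$ is safe. By Corollary~\ref{cor:main}, it is defined by a modal formula $\chi$. Now $S(x,y)$ holds exactly when $\chi$ is true at $x$ with $p$ interpreted as $\{y\}$. So $S$ is first-order definable, and Theorem~\ref{thm:bcy} applies. The converse is part of Theorem~\ref{thm:bcy}.
\end{proof}

\subsection{Where we stand}

Corollary~\ref{cor:main} has a general consequence. Consider any preservation condition on finite pointed models that implies invariance under global two-way bisimulation. Examples are preservation under simulations, and bisimulation invariance combined with monotonicity or with preservation under submodels. The classes in $\AC$ that satisfy such a condition are all first-order definable. Hence any finite first-order preservation theorem for the condition also holds for $\AC$.

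This does not extend to counting bisimulations, which also preserve the number of successors of each kind. The example is a variant of Gurevich's use of Boolean algebras in the study of order invariance; see \cite{Libkin04}.

\begin{prop}
Some class in $\AC$ is closed under counting bisimilarity but is not definable in graded modal logic.
\end{prop}

\begin{proof}
Use one action. For a state $y$, let $\delta(y)$ be the set of out-degrees of the successors of $y$. Let $K$ consist of the pointed models in which, for some even $B$, the sets $\delta(y)$, for $y$ a successor of the root, are exactly the subsets of $[B]$. This class is closed under counting bisimilarity. In a member with $n$ states we have $2^B\le n$, so there are only polynomially many subsets to consider. Whether an out-degree equals a given number $j\le\log n$ can be tested in $\AC$ \cite{FKPS85}. Thus $K$ is in $\AC$.

Let $T_B$ be the tree of height three whose root has one child $y_I$ for each $I\subseteq[B]$, where $y_I$ has one child of out-degree $j$ for each $j\in I$. Fix a graded formula that counts up to at most $g$. Its subformulas see of $y_I$ only the set $I\cap[g-1]$ and the size of $I\setminus[g-1]$, truncated at $g$. For all large $B$, each such kind of child occurs exactly once if that size is $0$, and at least $g$ times otherwise. So the formula cannot distinguish $T_B$ from $T_{B+1}$ for large $B$, whereas $K$ does.
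\end{proof}

\section{Beyond constant depth}

From now on we work with the basic modal language and ordinary bisimulations. We identify a class $K$ with its characteristic function. The problem $\Perm_k$ is easy in logarithmic space, so to go further we need to encode $\Reach_k$.

\subsection{A gap theorem}

\begin{thm}\label{thm:gap}
Let $K$ be a class of finite pointed models that is closed under bisimilarity but not under $(2k-1)$-equivalence. Then there is a linear projection from $\Reach_k$, or from its complement, to $K$.
\end{thm}

In particular, if an invariant class is not modally definable, the conclusion holds for every $k$. The proof has two steps. We first locate a single position at depth $2k-1$ on which $K$ depends. We then show that each step towards this position acts as a disjunction or as a conjunction.

\begin{defi}
A \emph{context} $C$ consists of a truth assignment to the propositional variables, a finite list of pairs $(a_j,L_j)$ of an action and a pointed model, and a \emph{main action} $a$. For a finite set $\mathcal N$ of pointed models, $C(\mathcal N)$ is the disjoint union of the $L_j$ and the members of $\mathcal N$, together with a new root. This root has the given truth assignment, an $a_j$-edge to the root of each $L_j$, and an $a$-edge to the root of each member of $\mathcal N$. We write $CN$ for $C(\{N\})$.
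\end{defi}

Up to bisimilarity, $C(\mathcal N)$ depends only on which bisimilarity classes occur in $\mathcal N$.

\begin{lem}\label{lem:path}
If $K$ is closed under bisimilarity but not under $d$-equivalence, then there are contexts $C_1,\dots,C_d$ and pointed models $N^0,N^1$ such that $K(C_1\cdots C_dN^b)=b$ for $b=0,1$.
\end{lem}

\begin{proof}
We use induction on $d$, for all $K$ at once. The case $d=0$ is immediate. Let $d>0$, and let $M,M'$ be $d$-equivalent with $K(M)\ne K(M')$. Choose triples $(a_j,L_j,L_j')$, for $1\le j\le r$, that account for all edges leaving the two roots. Here $L_j$ and $L'_j$ are $M$ and $M'$ pointed at $a_j$-successors of their roots, and these successors are $\sim_{d-1}$-related.

For $0\le j\le r$, let $H_j$ have a new root with the common valuation of the two roots, and with successors $L'_1,\dots,L'_j,L_{j+1},\dots,L_r$ along the actions $a_1,\dots,a_r$. Then $H_0$ is bisimilar to $M$, and $H_r$ to $M'$. Hence $K(H_{j-1})\ne K(H_j)$ for some $j$. These two models have the form $C_1L_j$ and $C_1L'_j$ for a single context $C_1$. The class $\{N: C_1N\in K\}$ is closed under bisimilarity and separates $L_j$ from $L'_j$, so the induction hypothesis applies to it.
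\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Apply Lemma~\ref{lem:path} with $d=2k-1$. For $i=d,\dots,0$ we define pointed models $N_i^0,N_i^1$ such that
\begin{equation}\label{eq:values}
K(C_1\cdots C_iN_i^b)=b\qquad(b=0,1).
\end{equation}
Start with $N_d^b=N^b$. Given the pair at level $i\ge1$, let
\[
Z_i=C_i(\{N_i^0,N_i^1\}),\qquad \varepsilon_i=K(C_1\cdots C_{i-1}Z_i),
\]
and put
\[
N_{i-1}^{\varepsilon_i}=Z_i,\qquad N_{i-1}^{1-\varepsilon_i}=C_iN_i^{1-\varepsilon_i}.
\]
Then \eqref{eq:values} holds at level $i-1$. Say that a state has \emph{value $b$ at level $i$} if it is bisimilar to the root of $N_i^b$. An \emph{$i$-gate} is a state that has the truth assignment and the listed successors of $C_i$, and whose further successors, all along the main action, are the root of $N_i^{1-\varepsilon_i}$ and some states called its \emph{inputs}. The definitions give the following rule.

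\begin{itemize}
\item[($*$)] Suppose that all inputs of an $i$-gate have values at level $i$. Then the gate has a value at level $i-1$. This value is $\varepsilon_i$ if some input has value $\varepsilon_i$, and $1-\varepsilon_i$ otherwise.
\end{itemize}
In particular, a gate with exactly one input copies the value of that input.

Since $d=2k-1$, there are levels $i_1<\dots<i_k$ at which $\varepsilon_i$ takes the same value $\varepsilon$. Given an instance $E_1,\dots,E_k$, we build a model with states $(i,v)$ for $0\le i\le d$ and $v\in[n]$, together with copies of the fixed models required below.
\begin{itemize}
\item The state $(d,1)$ is the root of a copy of $N_d^{\varepsilon}$. For $v\ne1$, the state $(d,v)$ is the root of a copy of $N_d^{1-\varepsilon}$.
\item For $1\le i\le d$, the state $(i-1,u)$ is an $i$-gate. If $i=i_j$, its inputs are the states $(i,v)$ with $E_j(u,v)=1$. Otherwise its only input is $(i,u)$.
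\end{itemize}
The root is $(0,1)$. This is a linear projection. By ($*$) and downward induction, every state $(i,v)$ has a value at level $i$, and this value is $\varepsilon$ exactly when $(d,1)$ can be reached from it along input edges. By \eqref{eq:values} at level $0$, the class $K$ therefore takes the value $\varepsilon$ on the model exactly when the instance is positive.
\end{proof}

For each $k$, the projection is specified by a finite object that does not depend on $n$, consisting of the $C_i$, the $N_i^b$ and the $\varepsilon_i$. We call it a \emph{template} for $k$.

\subsection{Formulas and switching networks}

\begin{cor}\label{cor:unconditional}
A bisimulation-closed class $K$ of finite pointed models is modally definable if it is recognized by either
\begin{enumerate}
\item polynomial-size unbounded fan-in formulas of depth $O(\log n/(\log\log n)^7)$, or
\item polynomial-size monotone switching networks.
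\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $K$ is not modally definable, so that Theorem~\ref{thm:gap} applies for every $k$.

For (1), let $k(n)\le\log\log n$ tend to infinity so slowly that, for large $n$, the projection for $k(n)$ has at most $n^2$ states. After negating if necessary, we obtain formulas for $\Reach_{k(n)}$ of size $n^{O(1)}$ and depth $O(\log n/(\log\log n)^7)$. This contradicts Theorem~\ref{thm:formulas}.

For (2), let the networks have $O(n^c)$ edges. Composing them with a projection gives a monotone function, so the projection must be from $\Reach_k$ itself. Thus, for each fixed $k\ge2$, the problem $\Reach_k$ has monotone networks with $O(n^c)$ edges. Given a digraph, let $G_0$ be its adjacency matrix with loops added, and let $G_{j+1}$ be the Boolean power $G_j^{\,k}$. Each entry of $G_{j+1}$ is an instance of $\Reach_k$ in the entries of $G_j$, and $G_{\lceil\log n/\log k\rceil}$ is the reachability relation. Substituting networks for edges repeatedly gives monotone networks for reachability of size at most $n^{(c+1)\lceil\log n/\log k\rceil}$, for large $n$. For large enough $k$, this contradicts Theorem~\ref{thm:potechin}.
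\end{proof}

\subsection{Logarithmic space}

Savitch \cite{Savitch70} proved that $\mathbf{NL}\subseteq\mathbf{DSPACE}(\log^2n)$. We now show that a single non-modal invariant class in logarithmic space would improve this bound. Some hypothesis is unavoidable here: reachability of a $p$-state is invariant, non-modal and in $\mathbf{NL}$, so an unconditional theorem would separate $\mathbf L$ from $\mathbf{NL}$.

\begin{thm}\label{thm:logspace}
Suppose that $\mathbf{NL}\not\subseteq\mathbf{DSPACE}(o(\log^2n))$. Then a class of finite pointed models is modally definable if and only if it is closed under bisimilarity and decidable in logarithmic space. Likewise, the safe operations computable in logarithmic space are exactly those defined by modal programs.
\end{thm}

The passage from short paths to Savitch's bound follows an idea of Chen and M\"uller \cite{CM14}.

\begin{proof}
Modal formulas and programs can be evaluated in logarithmic space. Conversely, suppose that $K$ is closed under bisimilarity and decidable in logarithmic space, but not modally definable. Since $K$ is decidable, a template for any given $k$ can be found by exhaustive search.

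Given a digraph with $n$ vertices, compute templates for $k=2,3,\dots$, with $k$ in unary, until the computation first needs more than $\log\log n$ space. Keep the last completed template, say for $k=k(n)$. Then $k(n)$ is defined for all large $n$ and tends to infinity. The associated projection produces a model with $O(n\log n)$ states. Each bit of this model can be computed in space $O(\log n)$ with at most one query to the instance. Running the algorithm for $K$ on this virtual input decides $\Reach_{k(n)}$ in space $O(\log n)$.

Now compute the matrices $G_j$ from the proof of Corollary~\ref{cor:unconditional} recursively, one entry at a time. There are $\lceil\log n/\log k(n)\rceil$ levels of recursion, and each uses space $O(\log n)$. So directed reachability is decided in space $o(\log^2n)$. As this problem is $\mathbf{NL}$-complete under logspace reductions, the hypothesis is contradicted.

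The statement about operations follows as in the proof of Theorem~\ref{thm:safety}.
\end{proof}

For classes definable in monadic second-order logic, the gap takes a simpler form.

\begin{cor}
A bisimulation-closed, MSO-definable class $K$ of finite pointed models is either modally definable or $\mathbf{NL}$-hard under logspace reductions.
\end{cor}

\begin{proof}
Write $N\approx N'$ if $K(C_1\cdots C_rN)=K(C_1\cdots C_rN')$ for all sequences of contexts. This holds whenever $N$ and $N'$ have the same MSO-theory up to the quantifier rank of a definition of $K$, by the usual composition of games \cite{Libkin04}. So $\approx$ has finite index. Rule ($*$) remains valid when values are understood up to $\approx$: replace the inputs one at a time, treating the others as part of the context.

If $K$ is not modally definable, carry out the proof of Theorem~\ref{thm:gap} with $d$ so large that there are $i<j$ with $N_i^b\approx N_j^b$ for both $b$. The block of gates of levels $i+1,\dots,j$ can then be repeated $n$ times. Use the $j$-gates of the repetitions for the matrices $E_1,\dots,E_n$, and give all other gates a single input. With $\varepsilon=\varepsilon_j$, this reduces $\Reach_n$ or its complement to $K$ in logarithmic space. Both problems are $\mathbf{NL}$-complete \cite{Imm99}.
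\end{proof}

\subsection{Where we stand}

Theorem~\ref{thm:gap} has an easy converse: evaluating $\Diamond^kp$ is an instance of $\Reach_{k+1}$. Together they give an exact criterion for characterization theorems with bounds. Take any non-uniform model of computation whose size does not increase under complementation, or under substituting constants and input bits for its inputs. Then the following are equivalent:
\begin{enumerate}
\item for each $c$ there is a $d$ such that all bisimulation-closed classes recognized in size $O(n^c)$ are definable at modal depth $d$,
\item for each $c$ there is a $k$ such that $\Reach_k$ cannot be computed in size $O(n^c)$.
\end{enumerate}

Theorem~\ref{thm:logspace} is specific to the basic language. With converse modalities, the existence of an undirected path from the root to a $p$-state is invariant and not definable, and it is decidable in logarithmic space \cite{Reingold08}. With the universal modality, consider the property that, from each state, all maximal paths have the same finite length. It is invariant under global bisimulation. To decide it in logarithmic space, compute the height of each state by following least successors, rejecting if this takes more than $n$ steps, and check that every edge lowers the height by one. It is not definable, since a long directed path remains $d$-equivalent to itself after we add an edge that skips one state in the middle.

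\section{Conclusion}

The finite characterization theorems for the four modal languages, and the Bisimulation Safety Theorem, use very little of first-order logic. They hold for all of $\AC$, because constant-depth circuits cannot follow ever longer paths within a fixed polynomial size. This also accounts, in these cases, for the effective bounds noted in \cite{BCY26}: a bound on modal depth is a lower bound for a path problem, read in reverse.

We have not treated the guarded fragment with relations of arbitrary arity, whose finite first-order characterization is due to Otto \cite{Otto12}. There an element can persist through many consecutive steps of a bisimulation, and the construction of Proposition~\ref{prop:steer} does not apply as it stands. Whether every class in $\AC$ that is invariant under guarded bisimulation is definable in the guarded fragment remains open.

\begin{thebibliography}{99}\small

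\bibitem{AMSS12} M.~Anderson, D.~van Melkebeek, N.~Schweikardt and L.~Segoufin. Locality from circuit lower bounds. \emph{SIAM Journal on Computing} 41, 2012.

\bibitem{BIP98} P.~Beame, R.~Impagliazzo and T.~Pitassi. Improved depth lower bounds for small distance connectivity. \emph{Computational Complexity} 7, 1998.

\bibitem{vB76} J.~van Benthem. \emph{Modal Correspondence Theory}. PhD thesis, University of Amsterdam, 1976.

\bibitem{vB98} J.~van Benthem. Program constructions that are safe for bisimulation. \emph{Studia Logica} 60, 1998.

\bibitem{BCY26} J.~van Benthem, B.~ten Cate and X.~Yang. When do modal definability and preservation theorems transfer to the finite? arXiv:2603.12171, 2026.

\bibitem{BdRV} P.~Blackburn, M.~de Rijke and Y.~Venema. \emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem{CM14} Y.~Chen and M.~M\"uller. Bounded variable logic, parameterized logarithmic space, and Savitch's theorem. In \emph{Proceedings of MFCS}, 2014.

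\bibitem{FKPS85} R.~Fagin, M.~Klawe, N.~Pippenger and L.~Stockmeyer. Bounded-depth, polynomial-size circuits for symmetric functions. \emph{Theoretical Computer Science} 36, 1985.

\bibitem{Imm99} N.~Immerman. \emph{Descriptive Complexity}. Springer, 1999.

\bibitem{Libkin04} L.~Libkin. \emph{Elements of Finite Model Theory}. Springer, 2004.

\bibitem{LS22} C.~Lutz and L.~Sabellek. A complete classification of the complexity and rewritability of ontology-mediated queries based on the description logic $\mathcal{EL}$. \emph{Artificial Intelligence} 308, 2022.

\bibitem{Otto99} M.~Otto. Bisimulation-invariant PTIME and higher-dimensional $\mu$-calculus. \emph{Theoretical Computer Science} 224, 1999.

\bibitem{Otto04} M.~Otto. Modal and guarded characterisation theorems over finite transition systems. \emph{Annals of Pure and Applied Logic} 130, 2004.

\bibitem{Otto12} M.~Otto. Highly acyclic groups, hypergraph covers, and the guarded fragment. \emph{Journal of the ACM} 59, 2012.

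\bibitem{Otto26} M.~Otto. Invariance and expressiveness: modal variations. arXiv:2611.26244, 2026.

\bibitem{Potechin17} A.~Potechin. Bounds on monotone switching networks for directed connectivity. \emph{Journal of the ACM} 64, 2017.

\bibitem{Reingold08} O.~Reingold. Undirected connectivity in log-space. \emph{Journal of the ACM} 55, 2008.

\bibitem{Rosen97} E.~Rosen. Modal logic over finite structures. \emph{Journal of Logic, Language and Information} 6, 1997.

\bibitem{Rossman17} B.~Rossman. An improved homomorphism preservation theorem from lower bounds in circuit complexity. In \emph{Proceedings of ITCS}, 2017. arXiv:1612.08192.

\bibitem{Rossman18} B.~Rossman. Formulas versus circuits for small distance connectivity. \emph{SIAM Journal on Computing} 47, 2018.

\bibitem{Rossman24} B.~Rossman. Formula size-depth tradeoffs for iterated sub-permutation matrix multiplication. In \emph{Proceedings of STOC}, 2024.

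\bibitem{Savitch70} W.~Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{Journal of Computer and System Sciences} 4, 1970.

\end{thebibliography}

\end{document}
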